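\documentclass[11pt,a4paper]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\title{On Effectivity of the Second Chern Classes for Terminal Threefolds of Calabi-Yau Type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{prob}[prop]{Problem}

\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}

\theoremstyle{remark}
\newtheorem{ex}[prop]{Example}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\TT}{\mathcal T}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\RR}{\mathcal R}
\newcommand{\CC}{\mathcal C}
\newcommand{\NEb}{\overline{NE}}
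\newcommand{\ch}{\mathop{\rm ch}\nolimits}
\newcommand{\Supp}{\mathop{\rm Supp}\nolimits}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\begin{document}

\maketitle

\begin{abstract}
We prove that the second Chern class is pseudo-effective for every terminal projective threefold of Calabi-Yau type, whether or not its anticanonical divisor is nef, and we prove the corresponding inequality in all dimensions. For a large class of these threefolds, including all those whose anticanonical divisors are nef and not numerically trivial, we show that the second Chern class is numerically equivalent to an effective $\Q$-cycle.
\end{abstract}

\section{Introduction}\label{S1}

By a theorem of Miyaoka \cite{mi}, the second Chern class of a terminal projective minimal threefold $X$ is pseudo-effective, that is, it lies in the closure $\NEb(X)$ of the cone $NE(X)$ generated by curves. Xie \cite{xie} studied the same statement when $-K_X$ is nef. In the main case $\nu(-K_X)=2$, he proved it if $q(X)=1$. If $q(X)=0$, he proved it under an assumption on all the threefolds which appear when running the Minimal Model Program from $X$. The following is now known.

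\begin{thm}\label{1.1}
Let $X$ be a terminal projective threefold with $-K_X$ nef. Then $c_2(X)$ is pseudo-effective {\rm (Ou \cite{ou})}, and so is $4c_2(X)-c_1(X)^2$ {\rm (Liu \cite{liu})}.
\end{thm}

Both results hold in any dimension, as inequalities against products of nef divisors. For the cases of equality see \cite{ijl,imm}, and for non-projective varieties see \cite{ijz}. These results on $-K_X$ all require it to be nef, a condition which the MMP destroys. Moreover, they only present $c_2(X)$ as a limit of effective cycles. We say that a 1-cycle is \emph{effective} if it is numerically equivalent to a combination of curves with non-negative rational coefficients, and we study the following:

\begin{prob}\label{1.2}
Let $X$ be a terminal projective threefold.

{\rm (1)} Does $c_2(X)$ remain pseudo-effective if we only assume that $-(K_X+\Delta)$ is nef for some log canonical pair $(X,\Delta)$?

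{\rm (2)} If $-K_X$ is nef, is $c_2(X)$ effective?
\end{prob}

Question (2) is not a formal one. The class $c_2(X)$ can lie on the boundary of $\NEb(X)$, and $NE(X)$ need not be closed. Both happen for the product of $\PP^1$ and a suitable K3 surface.

We work in the following class of varieties, which in the language of \cite{bz} are those underlying a generalized log canonical Calabi-Yau pair.

\begin{defn}\label{1.3}
A \emph{Calabi-Yau structure} on a normal projective variety $X$ consists of a projective resolution $\pi: W\rightarrow X$ and a $\Q$-divisor $B$ on $W$, with simple normal crossing support and coefficients $\leq 1$, such that
\[ \Delta:=\pi_*B \ \mbox{ is effective, and }\ M:=-(K_W+B)\ \mbox{ is nef.} \]
It is \emph{klt} if all coefficients of $B$ are $<1$. We say that $X$ is \emph{of Calabi-Yau type} if it has a Calabi-Yau structure.
\end{defn}

We may always pass to a higher resolution, by pulling back $K_W+B$. A log canonical pair $(X,\Delta)$ with $-(K_X+\Delta)$ nef gives a Calabi-Yau structure by $K_W+B=\pi^*(K_X+\Delta)$. Recall that $X$ is \emph{of Fano type} if there is a klt pair $(X,\Delta)$ with $-(K_X+\Delta)$ ample.

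Our main theorem reads as follows.

\begin{thm}\label{1.4}
Let $X$ be a terminal projective threefold with a Calabi-Yau structure.

{\rm (1)} $c_2(X)$ is pseudo-effective.

{\rm (2)} If the structure is klt and $M\not\equiv 0$, then $c_2(X)$ is effective. In particular, this holds whenever $-K_X$ is nef and $K_X\not\equiv 0$.

{\rm (3)} If $X$ is of Fano type, then $c_2(X)$ lies in the interior of $\NEb(X)$, and a positive multiple of it is rationally equivalent to a sum of curves.
\end{thm}

Part (1) holds in every dimension, and also for the orbifold second Chern class (Theorem \ref{2.4}). The bound $1$ on the coefficients of $B$ is optimal (Example \ref{2.5}). Part (2) applies both to the threefolds in the main theorem of \cite{xie} and to all the threefolds appearing in their MMP (Corollary \ref{5.1}).

Thus Problem \ref{1.2}(1) is solved, and Problem \ref{1.2}(2) is solved except when $K_X\equiv 0$. We do not settle this last case, and only give a reduction of it.

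The proof of (1) starts from the method of Miyaoka, which needs a generically semipositive sheaf with nef determinant. Semipositivity of orbifold tangent sheaves goes back to \cite{ou}, and the version we need is deduced from Campana-P\u{a}un \cite{cp}. Determinants which are only movable were treated by Rousseau-Taji \cite{rt} for $K_X+\Delta$. The additional idea here is to let the boundary depend on the polarization $H$: we keep only the components $S$ of $\Delta$ with $S^2.H<0$. Then the determinant is still positive enough, and all the terms by which the second Chern class of the resulting sheaf differs from $c_2(X)$ have the right sign. For (2), we show that every rational class in $\NEb(X)$ is effective. This uses the non-vanishing theorem of \cite{lmptx}.

In \S \ref{S2} we prove (1), and in \S \ref{S3} we prove (2). In \S \ref{S4} we discuss the case $K_X\equiv 0$. In \S \ref{S5} we give applications, including (3).

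For the Minimal Model Theory we refer to \cite{km}, and for standard facts on positivity, such as Fujita's vanishing theorem, to \cite{laz}. Boundaries have rational coefficients unless otherwise stated. All varieties are complex.

\section{Proof of the pseudo-effectivity}\label{S2}

In this section, $X$ is a normal projective variety of dimension $n\geq 2$ with a Calabi-Yau structure. We assume that there is an open subset $X^\circ$ with only quotient singularities whose complement has codimension $\geq 3$. This holds if $X$ is klt.

Fix base point free divisors $H_1,\dots,H_{n-2}$ with $h:=H_1\cdots H_{n-2}\not\equiv 0$. Their general members cut out a surface $\Sigma\subset X^\circ$, possibly disconnected. Hence
\[ \pr{D}{D'}:=D.D'.h \]
is defined for all Weil $\Q$-divisors. It is non-negative if $D$ and $D'$ are effective and have no common component. We say that $D$ is \emph{$h$-nef} if $\pr{D}{G}\geq 0$ for every prime divisor $G$.

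We use the same notation on any smooth projective variety $Y$ with a generically finite surjection $g: Y\rightarrow X$, writing $h$ for $g^*h$. By $g^*D$ we mean the closure of the pull-back of $D|_{X^\circ}$, so that $\pr{g^*D}{D'}=\pr{D}{g_*D'}$. If $p$ is an $h$-nef divisor on $Y$, then $p.h$ is a movable curve class by \cite{bdpp}. So Harder-Narasimhan filtrations exist for the slope $\mu_p(\EE)=\pr{c_1(\EE)}{p}/{\rm rank}\,\EE$ (cf.\ \cite{gkp}, Corollary 2.27).

We begin with a form of the Bogomolov inequality. The proof is the usual variation of the polarization (cf.\ \cite{hl}, \S 4.C).

\begin{lem}\label{2.1}
Let $p$ be an $h$-nef $\Q$-divisor on $Y$ with $\pr{p}{p}>0$, and $\EE$ a torsion free sheaf of rank $r$ on $Y$. Let $\mu_1\geq\cdots\geq\mu_r$ be its Harder-Narasimhan slopes for $\mu_p$, repeated according to the ranks. Then
\[ 2\ch_2(\EE).h\leq \frac{\mu_1^2+\cdots+\mu_r^2}{\pr{p}{p}}. \]
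\end{lem}

\begin{proof}
By additivity we may assume that $\EE$ is $\mu_p$-semistable. By the Hodge index theorem, it suffices to show that
\[ \delta(\EE):=\frac1r\pr{c_1(\EE)}{c_1(\EE)}-2\ch_2(\EE).h\geq 0. \]
We prove this for all $p$ by induction on $r$. Let $A$ be an ample divisor on $Y$. If $\EE$ is $\mu_A$-semistable, this is the Bogomolov inequality for the collection of nef divisors $(A,g^*H_1,\dots,g^*H_{n-2})$ (cf.\ \cite{lan}, Theorem 3.2).

Otherwise, consider the ratios
\[ \frac{\mu_p(\EE)-\mu_p(\FF)}{\mu_A(\FF)-\mu_A(\EE)} \]
for the saturated subsheaves $\FF$ with $\mu_A(\FF)>\mu_A(\EE)$. The numerators lie in $\frac1k{\mathbb Z}_{\geq 0}$ for some $k$, and the denominators take finitely many values. So some $\FF$ attains the minimum $t\geq 0$. Put $p'=p+tA$. Then $\EE$, $\FF$ and $\EE/\FF$ are $\mu_{p'}$-semistable of the same slope. Let $s$ be the rank of $\FF$ and $\xi=c_1(\FF)/s-c_1(\EE/\FF)/(r-s)$. Since $\pr{\xi}{p'}=0$, we have $\pr{\xi}{\xi}\leq 0$. By induction,
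\[ \delta(\EE)=\delta(\FF)+\delta(\EE/\FF)-\frac{s(r-s)}{r}\pr{\xi}{\xi}\geq 0. \qedhere \]
\end{proof}

Next we attach a sheaf to a divisor $N=\sum a_iS_i$ on $X$, where the $S_i$ are distinct prime divisors and $a_i\in(0,1]\cap\Q$. No condition is imposed on the singularities of $N$.

There is a finite Galois cover $\widehat X\rightarrow X$, with $\widehat X$ normal, which locally over $X^\circ$ factors through the smooth uniformizing charts (cf.\ \cite{gkpt}, \S 3). We enlarge it by adjoining roots of local equations, so that each $a_iS_i$ pulls back to a Cartier divisor over $X^\circ$. Let $Y\rightarrow\widehat X$ be a resolution, $g: Y\rightarrow X$ the induced map, $d$ its degree, and $Y^\circ=g^{-1}(X^\circ)$. The tangent bundles of the charts pull back to a vector bundle $\widehat\TT$ on $Y^\circ$, and the orbifold second Chern class satisfies
\[ \hat c_2(X).h=\frac1d\,c_2(\widehat\TT).h. \]
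If $X$ is smooth in codimension two, we may take $X^\circ$ smooth. Then $\widehat\TT=g^*\TT_X$ on $Y^\circ$, and $\hat c_2(X)=c_2(X)$.

Let $f_i$ be a local equation of $S_i$ in a chart. For a vector field $v$, the class of $v(f_i)/f_i$ in $\OO_{S_i}(S_i)$ is independent of the choice of $f_i$. We pull back these maps and restrict them to the divisors $a_ig^*S_i\leq g^*S_i$. This gives an exact sequence on $Y^\circ$:
\begin{equation}\label{e1}
0\rightarrow\EE_N\rightarrow\widehat\TT\rightarrow\QQ:=\bigoplus_i\OO_{a_ig^*S_i}(g^*S_i)\rightarrow\RR\rightarrow 0.
\end{equation}
We extend $\EE_N$ to a torsion free sheaf on $Y$. The numbers below do not depend on the extension.

For a saturated subsheaf $\GG\subset\TT_X$, let $N^\GG$ be the sum of those $a_iS_i$ for which $\GG$ is tangent to $S_i$ at its generic point. At this point the map $\GG\rightarrow\OO_{S_i}(S_i)$ is zero if $\GG$ is tangent to $S_i$, and surjective otherwise. Hence the saturated subsheaf $\FF\subset\EE_N$ which generically equals $g^*\GG$ satisfies
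\begin{equation}\label{e2}
g_*c_1(\FF)=d\,(c_1(\GG)-N+N^\GG),\qquad g_*c_1(\EE_N/\FF)=d\,(c_1(\TT_X/\GG)-N^\GG).
\end{equation}

The next lemma is a variant of Theorem 1.6 of \cite{ou}, and we use the same perturbation of the boundary as in that paper.

\begin{lem}\label{2.2}
Let $p$ be an $h$-nef $\Q$-divisor on $X$, and $\GG\subset\TT_X$ a saturated subsheaf. Then $\pr{c_1(\TT_X/\GG)-\Delta^\GG}{p}\geq 0$.
\end{lem}

\begin{proof}
Write $B=B^+-B^-$ with $B^\pm$ effective and without common components. Then $B^-$ is $\pi$-exceptional. The class $\alpha=\pi^*p.h$ on $W$ is movable, and it vanishes on the $\pi$-exceptional divisors.

Let $A$ be ample on $W$ and $\varepsilon\in\Q_{>0}$. Adding to $B^+$ a general effective $\Q$-divisor which is $\Q$-linearly equivalent to $M+\varepsilon A$, we obtain a simple normal crossing boundary $\Theta\geq B^+$ with
\[ K_W+\Theta\sim_\Q B^-+\varepsilon A. \]
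Theorem 1.3 of \cite{cp} applies to any log smooth log canonical pair whose log canonical divisor is pseudo-effective. It says that every quotient of the orbifold cotangent bundle on an adapted cover has non-negative degree on the pull-back of every movable class. Dually, the subsheaves of the orbifold tangent bundle of $(W,\Theta)$ have non-positive degree on the pull-back of $\alpha$.

In codimension one, this bundle is the kernel in (\ref{e1}) for the pair $(W,\Theta)$. Let $\GG$ also denote the induced saturated subsheaf of $\TT_W$. The first formula of (\ref{e2}) gives $(c_1(\GG)-\Theta+\Theta^\GG).\alpha\leq 0$. Therefore
\[ \pr{c_1(\TT_X/\GG)-\Delta^\GG}{p}\geq(c_1(\TT_W/\GG)-\Theta^\GG).\alpha\geq-(K_W+\Theta).\alpha=-\varepsilon A.\alpha. \]
Now let $\varepsilon\rightarrow 0$.
\end{proof}

The following lemma shows that the singularities of $N$ contribute with a favourable sign.

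\begin{lem}\label{2.3}
We have
\[ \frac2d\ch_2(\EE_N).h\geq\pr{K_X}{K_X}-2\hat c_2(X).h-\sum_i(2a_i-a_i^2)\pr{S_i}{S_i}. \]
\end{lem}

\begin{proof}
Since $\OO_{a_ig^*S_i}(g^*S_i)=\OO(g^*S_i)/\OO((1-a_i)g^*S_i)$, the right hand side equals $\frac2d(\ch_2(\widehat\TT)-\ch_2(\QQ)).h$. By (\ref{e1}), we have to prove that $\ch_2(\RR).h\geq 0$.

For general $\Sigma$, the surface $\Sigma'=g^{-1}(\Sigma)$ is smooth, it is generically finite over $\Sigma$, and (\ref{e1}) remains exact on it. The map $\widehat\TT\rightarrow\QQ$ is surjective over the points where both $X$ and $\Supp N$ are smooth. Thus $\RR|_{\Sigma'}$ is supported on finitely many fibers of $\Sigma'\rightarrow\Sigma$.

The line bundles $\OO(g^*S_i)$ come from the finite cover $\widehat X$, so they are trivial near these fibers. It follows that $\RR|_{\Sigma'}$ is generated by global sections. Adding the generators one at a time, we get a filtration with quotients $\OO_Z$, where each subscheme $Z\subset\Sigma'$ is supported on these fibers. Let $C$ be the divisorial part of $Z$ and $l$ the length of the residual finite scheme. Then $\ch_2(\OO_Z)=-C^2/2+l$. This is non-negative because $g$ contracts $C$.
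\end{proof}

\begin{thm}\label{2.4}
Let $X$ be a variety of Calabi-Yau type of dimension $n\geq 2$, with only quotient singularities in codimension two. Then
\[ \hat c_2(X).H_1\cdots H_{n-2}\geq 0 \]
for all nef divisors $H_1,\dots,H_{n-2}$. In particular, Theorem \ref{1.4}(1) holds.
\end{thm}

\begin{proof}
By continuity, it is enough to treat the case where the $H_i$ are base point free and $h\not\equiv 0$. Write $\Delta=\sum a_iS_i$, and put
\[ I=\{i \mid \pr{S_i}{S_i}<0\},\qquad N=\sum_{i\in I}a_iS_i,\qquad P=-K_X-N=\pi_*M+\sum_{i\notin I}a_iS_i. \]
Each $S_i$ with $i\notin I$ is $h$-nef. So is $\pi_*M$, being a limit of push-forwards of ample $\Q$-divisors. Hence $P$ is $h$-nef. It is also a limit of classes of effective $\Q$-divisors, so $\pr{P}{P}\geq 0$.

Let $A$ be ample on $X$, $\varepsilon\in\Q_{>0}$ and $p=P+\varepsilon A$. Let $\mu_1\geq\cdots\geq\mu_n$ be the Harder-Narasimhan slopes of $\EE_N$ with respect to $g^*p$. The slope of a subsheaf can be computed over the complement of any subset of codimension two in $X$. Over a suitable such complement, $Y=\widehat X$ and $\EE_N$ is equivariant under the Galois group. By uniqueness, the Harder-Narasimhan filtration is Galois invariant at the generic point. Thus each of its members generically equals $g^*\GG$ for a saturated subsheaf $\GG\subset\TT_X$.

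Since $N^\GG\leq\Delta^\GG$, formula (\ref{e2}) and Lemma \ref{2.2} show that $\mu_n\geq 0$. We also have $\sum\mu_j=d\pr{P}{p}$ and $0\leq\pr{P}{p}<\pr{p}{p}$. By Lemma \ref{2.1},
\begin{equation}\label{e3}
\frac2d\ch_2(\EE_N).h\leq\frac{\sum\mu_j^2}{d^2\pr{p}{p}}\leq\frac{(\sum\mu_j)^2}{d^2\pr{p}{p}}=\frac{\pr{P}{p}^2}{\pr{p}{p}}\leq\pr{P}{p}.
\end{equation}
Letting $\varepsilon\rightarrow 0$, we get $\frac2d\ch_2(\EE_N).h\leq\pr{P}{P}$. We combine this with Lemma \ref{2.3} and $-K_X=P+N$, and obtain
\begin{equation}\label{e4}
\hat c_2(X).h\geq\pr{P}{N}+\sum_{i,j\in I,\ i<j}a_ia_j\pr{S_i}{S_j}-\sum_{i\in I}a_i(1-a_i)\pr{S_i}{S_i}.
\end{equation}
Here $\pr{P}{N}\geq 0$, $\pr{S_i}{S_j}\geq 0$ for $i\neq j$, and $a_i(1-a_i)\pr{S_i}{S_i}\leq 0$ for $i\in I$. So the right hand side is non-negative.
\end{proof}

The theorem fails as soon as coefficients larger than $1$ are allowed, even for smooth rational threefolds.

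\begin{ex}\label{2.5}
Let $Z$ be the blow-up of $\PP^2$ at the $16$ base points of a general pencil of quartics. A member of the pencil is nef on $Z$ and has $K_Z$-degree $4$. So there is an ample divisor $A$ with $K_Z.A>0$. Let $f: X=\PP(\OO_Z\oplus\OO_Z(kA))\rightarrow Z$, let $E$ be the negative section, and let $E_\infty\sim E+kf^*A$ be a disjoint section. For any $0<\varepsilon<1$, the divisor
\[ -(K_X+(1+\varepsilon)E)\equiv(1-\varepsilon)E_\infty+f^*(\varepsilon kA-K_Z) \]
is ample if $k$ is large. But $c_2(X).f^*A=-2K_Z.A<0$.
\end{ex}

\section{Proof of the effectivity}\label{S3}

In this section, $X$ is a $\Q$-factorial projective threefold with a klt Calabi-Yau structure. A non-zero class $z\in\NEb(X)$ is said to be \emph{residual} if it spans an extremal ray which contains no class of a curve. Every element of $\NEb(X)$ is a finite sum of extremal classes. So it is the sum of an element of $NE(X)$ and finitely many residual classes. Note also that a rational class in $NE(X)$ is effective.

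The first lemma is a standard consequence of the Cone Theorem.

\begin{lem}\label{3.1}
$X$ is klt. If $z$ is residual, then $K_X.z=0$, and $G.z\geq 0$ for every effective divisor $G$.
\end{lem}

\begin{proof}
Let $A$ be ample on $X$. Fix $\eta\in\Q_{>0}$ such that $(W,B+\eta\pi^*G)$ is sub-klt. For $\varepsilon\in\Q_{>0}$, the divisor $M+\varepsilon\pi^*A$ is nef and big. So it is $\Q$-linearly equivalent to some $\Gamma\geq 0$ such that $(W,B+\eta\pi^*G+\Gamma)$ is sub-klt. The log canonical divisor of this pair is $\Q$-linearly equivalent to $\pi^*(\eta G+\varepsilon A)$. Pushing forward, we get a klt pair $(X,\Theta)$ with $K_X+\Theta\sim_\Q\eta G+\varepsilon A$. In particular $X$ is klt.

The Cone Theorem gives $K_X.z\geq 0$ and $(\eta G+\varepsilon A).z\geq 0$ for all $\varepsilon$. Hence $G.z\geq 0$. Since $-K_X=\Delta+\pi_*M$ is pseudo-effective, we also have $K_X.z\leq 0$.
\end{proof}

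To locate the residual classes, we need a criterion for bigness.

\begin{lem}\label{3.2}
Let $V$ be a smooth projective threefold, $H$ a very ample divisor, $L\not\equiv 0$ a nef $\Q$-divisor and $x$ a $\Q$-divisor. Assume that $(mL+x)^3$ and $(mL+x)^2.H$ tend to $+\infty$ as $m\rightarrow+\infty$. Then $mL+x$ is big for $m\gg 0$.
\end{lem}

\begin{proof}
Let $S\in|H|$ be smooth. The divisor $(m_0L+x)|_S$ is big for some $m_0$. We replace $L$ by a multiple and $x$ by a multiple of $m_0L+x$. Then we may assume that $L$ and $x$ are integral, and that $x|_S\sim C$ for an effective divisor $C$. Fix an integer $c>0$ with $x+cH$ ample. By Fujita's vanishing theorem, there is a $j_0$ such that $D+jH$ has no higher cohomology on $V$ or on $S$, for all nef divisors $D$ and all $j\geq j_0$.

Put $y=mL+x$. Then $H^2(V,ky+(ck+j_0)H)=0$ for $k>0$, and the restriction sequences to $S$ give
\[ h^2(V,ky)\leq\sum_{j=1}^{ck+j_0}h^1(S,ky+jH). \]
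For fixed $m$, the terms with $j<j_0$ are $O(k^2)$. For $j\geq j_0$ we have $H^1(S,kmL+jH)=0$, hence
\[ h^1(S,ky+jH)\leq\sum_{i=1}^k h^1(C,\OO_C(iC+kmL+jH))\leq c'k^2. \]
Here $c'$ is independent of $m$, $j$ and $k$. Indeed, $\OO_C$ has a fixed filtration whose quotients are line bundles on integral curves, and since $kmL+jH$ is nef, their twists have degrees bounded below by a fixed multiple of $-k$. Therefore
\[ h^0(V,ky)\geq\chi(V,ky)-h^2(V,ky)\geq(y^3/6-cc')k^3-O(k^2). \]
So $y$ is big as soon as $y^3>6cc'$.
\end{proof}

We also need a fact on surfaces, whose proof we include for completeness.

\begin{lem}\label{3.3}
Let $w$ be a nef $\Q$-divisor on a smooth projective surface $S$ with $K_S.w\leq 0$. Then $w$ is numerically equivalent to an effective $\Q$-divisor.
\end{lem}

\begin{proof}
We may assume that $w\not\equiv 0$. By the Riemann-Roch theorem, a multiple of $w$ has a section unless $w^2=K_S.w=0$ and $\chi(\OO_S)\leq 0$. We assume these conditions.

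(\ref{3.3}.1) Suppose that $\kappa(S)\geq 0$, and let $\sigma: S\rightarrow S_0$ be the minimal model. Since $K_S.w=0$, $w$ is trivial on the exceptional curves. Thus $w=\sigma^*w_0$ with $w_0$ nef and $K_{S_0}.w_0=0$. If $K_{S_0}\not\equiv 0$, then $w_0$ is numerically a positive multiple of $K_{S_0}$ by the Hodge index theorem. Otherwise $S_0$ has an \'etale cover by an abelian surface, on which every nef divisor is numerically equivalent to an effective one. In both cases we are done.

(\ref{3.3}.2) Suppose that $\kappa(S)=-\infty$. Then $S$ is ruled over a curve of genus $b\geq 1$. Let $F$ be a fiber and $e=w.F$. If $e=0$, then $w$ is numerically a positive multiple of $F$, so let $e>0$. A reducible fiber contains either two $(-1)$-curves or a $(-1)$-curve of multiplicity $\geq 2$. So we can reach a $\PP^1$-bundle $S_0$ by successively contracting $(-1)$-curves on which the push-forward of $w$ has degree $m_i\in[0,e/2]$. The push-forward $w_0$ of $w$ to $S_0$ satisfies $w_0^2=\sum m_i^2$ and $K_{S_0}.w_0=(2b-2)e-w_0^2/e$. Hence
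\[ 0=K_S.w=(2b-2)e+\sum m_i(1-m_i/e). \]
It follows that $b=1$, that all $m_i$ vanish, and that $w$ is numerically the pull-back of $-(e/2)K_{S_0}$. On a $\PP^1$-bundle over an elliptic curve, $-K_{S_0}$ is numerically equivalent to an effective $\Q$-divisor.
\end{proof}

\begin{prop}\label{3.4}
Let $\varphi: V\rightarrow X$ be a resolution, $L\neq 0$ a nef and effective $\Q$-divisor on $V$, and $\gamma\in\NEb(X)$. Assume that $\varphi_*L.z=0$ for every residual class $z$ with $\gamma-z\in\NEb(X)$. If $\gamma$ is rational, or if $\nu(L)\geq 2$, then $\gamma\in NE(X)$.
\end{prop}

\begin{proof}
Suppose that $\gamma\notin NE(X)$. Write
\[ \gamma=\sum_ja_jC_j+z,\qquad z=\sum_iz_i\neq 0, \]
where $a_j>0$, the $C_j$ are curves and the $z_i$ are residual. Define $\tilde z_i\in N_1(V)$ by $\tilde z_i.x=z_i.\varphi_*x$. Then $\varphi_*\tilde z_i=z_i$ and $\tilde z_i.L=0$. By Lemma \ref{3.1},
\begin{equation}\label{e5}
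\tilde z_i.x\geq 0\quad\mbox{whenever $mL+x$ is big for some $m$.}
\end{equation}
If $L$ is big, this forces $\tilde z_i=0$, which is absurd. Let $H$ be very ample on $V$. In the two remaining cases we prove the following.

\medskip
{\bf Claim.} {\it The class $z$ is residual, the line $\R z$ is rational, and $z$ is a limit of non-negative combinations of curves contained in $\varphi(\Supp L)$.}
\medskip

(\ref{3.4}.1) Assume that $\nu(L)=2$. By Lemma \ref{3.2} and (\ref{e5}), $L^2.x>0$ implies $\tilde z_i.x\geq 0$. So each $\tilde z_i$ is a positive multiple of $L^2=\lim_{\varepsilon\rightarrow 0}L.(L+\varepsilon H)$, and the Claim follows.

(\ref{3.4}.2) Assume that $\nu(L)=1$, so that $L^2\equiv 0$ and $\gamma$ is rational. By the Hodge index theorem, the rational form $(x,y)=L.x.y$ on $N^1(V)$ has exactly one positive eigenvalue. Let $\Lambda$ be its kernel, and put
\[ \CC=\{x\in N^1(V)\mid (x,x)>0,\ (x,H)>0\}. \]
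Every $x\in\CC$ is a convex combination of rational points of $\CC$. So $mL+x$ is big for $m\gg 0$ by Lemma \ref{3.2}. This has two consequences.

First, $\tilde z_i$ is non-negative on $\CC$ by (\ref{e5}), and therefore vanishes on $\Lambda$. The Lorentz cone $\overline\CC/\Lambda$ is self-dual, so $\tilde z_i=L.y_i$ for some $y_i\in\overline\CC$. Put $y=\sum y_i$, so that $z=\varphi_*(L.y)$.

Second, for $x\in\CC$ the class $L.x$ is a non-negative combination of curves in $\Supp L$. Indeed, $L.x\equiv L.G$ for an effective $\R$-divisor $G\equiv mL+x$. Since $L$ is nef and $L^2\equiv 0$, every component $T$ of $L$ satisfies $L.T\equiv 0$. So we may delete these components from $G$, and then the intersection is proper.

Let $U$ be the space of those $x\in N^1(V)$ for which $\varphi_*(L.x)$ lies in the span of $\gamma$ and the $C_j$. This is a rational subspace containing $\Lambda$ and $y$. Suppose that there is an $x\in U\cap\CC$, and write $\varphi_*(L.x)=b\gamma+\sum b_jC_j$. For small $\varepsilon>0$ we have $y+\varepsilon x\in\CC$ and
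\[ (1+\varepsilon b)\gamma=\varphi_*(L.(y+\varepsilon x))+\sum_j(a_j-\varepsilon b_j)C_j\in NE(X), \]
contrary to our assumption.

Hence the form is negative semi-definite on $U$. Then $(y,y)=0$, and $y$ lies in the radical of $U$. This radical is rational and totally isotropic, so it equals $\Lambda+\R y$. Thus $\R z$ is rational. Since $(y,y)=0$, the $y_i$ are proportional modulo $\Lambda$, so $z$ is residual. Finally, $z=\lim_{\varepsilon\rightarrow 0}\varphi_*(L.(y+\varepsilon H))$ with $y+\varepsilon H\in\CC$. This proves the Claim.

(\ref{3.4}.3) We derive a contradiction from the Claim. Split the approximating cycles according to the irreducible components of $\varphi(\Supp L)$, and pass to a subsequence along which each part converges. Since $z$ is extremal, it is a limit of non-negative combinations of curves in a single component $S$. Since $z$ is residual, $S$ is a surface. From $\varphi_*L.z=0$ and Lemma \ref{3.1} we get
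\begin{equation}\label{e6}
S.z=K_X.z=0.
\end{equation}

Let $\widetilde S$ be the minimal resolution of the normalization of $S$, $\iota:\widetilde S\rightarrow X$ the induced map, and $A$ an ample divisor on $X$. We lift the approximating cycles to the normalization and take their numerical pull-backs to $\widetilde S$. These are effective and orthogonal to the exceptional curves. Since $\iota^*A$ becomes ample after subtracting a suitable exceptional $\Q$-divisor, their classes are bounded. Hence $z=\iota_*w$ for a pseudo-effective class $w$ on $\widetilde S$. As $z$ is residual, the negative part of the Zariski decomposition of $w$ is mapped to zero. So we may assume that $w$ is nef.

Consider the rational subspace $U'=\iota_*^{-1}(\R z)$ of $N^1(\widetilde S)$. If $x\in U'$ and $x^2>0$, then $x$ or $-x$ is big. Its image is then a non-zero element of $NE(X)\cap\R z$, which is impossible. So $U'$ is negative semi-definite. As before, its radical is the line $\R w$, which is therefore rational.

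By adjunction and the minimality of the resolution, $\iota^*(K_X+S)=K_{\widetilde S}+\Gamma$ with $\Gamma\geq 0$. Thus $K_{\widetilde S}.w\leq 0$ by (\ref{e6}). Lemma \ref{3.3} now shows that $z=\iota_*w\in NE(X)$, a contradiction.
\end{proof}

\begin{thm}\label{3.5}
Let $X$ be a $\Q$-factorial projective threefold with a klt Calabi-Yau structure such that $M\not\equiv 0$. Then every rational class in $\NEb(X)$ is effective. If moreover $-K_X$ is nef and $\nu(-K_X)\geq 2$, then $NE(X)$ is closed.
\end{thm}

\begin{proof}
For small $\varepsilon\in\Q_{>0}$, the generalized pair on $X$ with boundary $(1+\varepsilon)\Delta$ and nef part $(1+\varepsilon)M$ is generalized klt. Its log canonical divisor is $-\varepsilon K_X$, which is pseudo-effective. We may run its MMP (cf.\ \cite{bz}, \S 4), and in dimension three this terminates by \cite{ct}. We obtain a birational contraction $X\dashrightarrow X'$, where $X'$ is $\Q$-factorial klt and $-K_{X'}$ is nef. If $-K_X$ is nef, then $X'=X$.

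Let $\varphi: V\rightarrow X$ and $\psi: V\rightarrow X'$ be a common resolution dominating $W$, and let $M_V$ be the pull-back of $M$. Then $\varphi^*(-K_X)-\psi^*(-K_{X'})$ and $-K_{X'}-\psi_*M_V$ are effective. Let $A$ be ample on $X'$. Since $M_V\not\equiv 0$ is nef and $\psi^*A$ is nef and big, we have $M_V.(\psi^*A)^2>0$. Hence $K_{X'}\not\equiv 0$.

By Theorem A of \cite{lmptx}, a nef anticanonical divisor on a $\Q$-factorial log canonical projective threefold is numerically equivalent to an effective divisor. So there is a nef and effective $\Q$-divisor $L\neq 0$ with $L\equiv\psi^*(-K_{X'})$. For every residual class $z$, Lemma \ref{3.1} gives
\[ 0\leq\varphi_*L.z\leq-K_X.z=0. \]
Both assertions now follow from Proposition \ref{3.4}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{1.4}(2)]
Let $\mu: X^\Q\rightarrow X$ be a small $\Q$-factorialization. The given structure induces one on $X^\Q$. By Theorems \ref{2.4} and \ref{3.5}, $c_2(X^\Q)$ is effective, and we have $c_2(X)=\mu_*c_2(X^\Q)$.
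\end{proof}

\section{Reduction of the case $K_X\equiv 0$}\label{S4}

If $K_X\equiv 0$, the anticanonical class no longer provides the divisor $L$. We look for it in the face
\[ F(X)=\{D\in N^1(X)\mid D \mbox{ is nef and } c_2(X).D=0\}. \]
We shall refer to the following condition.

\medskip
(NV) Every nef $\Q$-divisor on $X$ is numerically equivalent to an effective $\Q$-divisor.
\medskip

For $K_X\equiv 0$, it follows from the Generalised Abundance Conjecture, a proof of which has been announced in \cite{oa}. We keep it as an explicit assumption, and use it only in part (2) below.

\begin{thm}\label{4.1}
Let $X$ be a $\Q$-factorial terminal projective threefold with $K_X\equiv 0$, and suppose that $c_2(X)$ is not effective.

{\rm (1)} $F(X)\neq 0$, and $F(X)$ contains no class of a non-zero effective $\Q$-divisor.

{\rm (2)} Assume {\rm (NV)}. Let $0\neq D\in F(X)$, and let $U$ be the smallest rational subspace of $N^1(X)$ containing $D$. Then $\dim U\geq 3$, and the cubic form $x\mapsto x^3$ on $U$ is non-zero and singular at $D$.

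In particular, $c_2(X)$ is effective if {\rm (NV)} holds and $\rho(X)\leq 3$.
\end{thm}

\begin{proof}
The interior of $\NEb(X)$ is contained in $NE(X)$. So $c_2(X)$ is a non-zero boundary point, and $F(X)\neq 0$. If $F(X)$ contained a non-zero effective $\Q$-divisor, we could apply Proposition \ref{3.4} to its pull-back and to $\gamma=c_2(X)$. This proves (1).

In (2), we have $U\subset c_2(X)^\perp$. By (1) and (NV), $U$ contains no non-zero nef rational class. In particular, the line $\R D$ is not rational. Let $H$ be very ample.

(\ref{4.1}.1) The pseudo-effective classes in $U$ have empty interior in $U$.

Suppose not. Every effective $\R$-divisor of sufficiently small degree is a klt boundary on $X$, because its pull-back to a fixed resolution has multiplicity $<1$ everywhere. So there is a non-empty open set $O\subset U$ such that $7x+\varepsilon H$ is the class of a klt boundary for all $x\in O$ and all small $\varepsilon>0$. By Kronecker's theorem, there are $x\in O$ and $t>0$ such that $y=x+tD$ is a non-zero Cartier class.

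Since $y$ is not nef, it is negative on an extremal ray, and so is $x$. By the Cone Theorem, this ray contains curves. Let $C$ be one of minimal degree. The bound on the length of extremal rays \cite{ka} gives $(7x+\varepsilon H).C\geq-6$ for all small $\varepsilon$. Hence $0>y.C\geq x.C\geq-6/7$, which is absurd since $y.C$ is an integer.

(\ref{4.1}.2) We have $D^2.x=0$ for all $x\in U$.

By (\ref{4.1}.1), $U$ contains no big class, so $D^3=0$. Suppose that $D^2.x>0$ with $x\in U$, and write $x=A_1-A_2$ with $A_i$ ample. Then
\[ (D+tA_1)^3-3t(D+tA_1)^2.A_2=3tD^2.x+O(t^2) \]
is positive for small $t>0$. So $D+tx$ is big by Siu's criterion (cf.\ \cite{laz}, Theorem 2.2.15), a contradiction.

(\ref{4.1}.3) The cubic form is not identically zero on $U$.

Suppose that it is. The form $x.y.H$ on $N^1(X)$ has signature $(1,\rho(X)-1)$, so the radical of its restriction to $U$ is zero or a rational line. Thus there is an $x\in U$ with $D.x.H>0$. Let $S\in|H|$ be smooth. For some $t$, the class $(tD+x)|_S$ is big, hence the sum of an ample class and an effective $\R$-divisor $E$. A component of $E$ on which $D$ vanishes is orthogonal to all of $U$, by the minimality of $U$. So after increasing $t$, every $y\in U$ near $tD+x$ is nef on $S$.

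For such a rational $y$ and $\varepsilon\in\Q_{>0}$, the class $y'=y+\varepsilon H$ is ample on $S$ and satisfies $y'^3>0$. By Fujita's vanishing theorem, $H^1(S,ky'+jH)=0$ for all $j\geq 0$ if $k$ is large and divisible. As in Lemma \ref{3.2}, we get $H^2(X,ky')=0$, so $y'$ is big. Hence all these $y$ are pseudo-effective, which contradicts (\ref{4.1}.1).

Finally, a multiple root of a non-zero rational binary cubic form is rational. Hence $\dim U\geq 3$, and $\rho(X)\geq 4$.
\end{proof}

Granting (NV), Problem \ref{1.2}(2) would be completely solved by an affirmative answer to the following, which we leave open.

\begin{prob}\label{4.2}
Let $X$ be a $\Q$-factorial terminal projective threefold with $K_X\equiv 0$ and $F(X)\neq 0$. Does $F(X)$ contain a non-zero rational class?
\end{prob}

\section{Applications}\label{S5}

We first return to the threefolds considered in \cite{xie}. For the threefolds $Y$ below, $-K_Y$ need not be nef. When $\nu(-K_X)=2$ and $q(X)=0$, the pseudo-effectivity of $c_2(Y)$ was obtained conditionally in Theorem 3.9 of \cite{xie}.

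\begin{cor}\label{5.1}
Let $X$ be a terminal projective threefold such that $-K_X$ is nef and $K_X\not\equiv 0$.

{\rm (1)} $c_2(X)$ and $4c_2(X)-c_1(X)^2$ are effective.

{\rm (2)} $c_2(Y)$ is effective for every $Y$ obtained from a small $\Q$-factorialization of $X$ by divisorial contractions and flips.
\end{cor}

\begin{proof}
For (1), apply Theorems \ref{1.1} and \ref{3.5} to a small $\Q$-factorialization, and push forward. For (2), let $W$ be a common log resolution of $X$ and $Y$, with $\pi: W\rightarrow X$, and put $K_W+B=\pi^*K_X$. Then $B$ is exceptional over $X$, hence over $Y$. So $(W,B)$ is a klt Calabi-Yau structure on $Y$ with $M\not\equiv 0$, and Theorem \ref{1.4}(2) applies.
\end{proof}

For varieties of Fano type, the inequality of Theorem \ref{2.4} is strict. When $-K_X$ is nef and big, this is known from \cite{ijl,liu}, where the proofs also rest on a foliation of rank one.

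\begin{prop}\label{5.2}
Let $X$ be a variety of Fano type of dimension $n\geq 2$, and $H_1,\dots,H_{n-2}$ nef $\R$-divisors with $H_1\cdots H_{n-2}\not\equiv 0$. Then $\hat c_2(X).H_1\cdots H_{n-2}>0$.
\end{prop}

\begin{proof}
The nef cone is generated by finitely many base point free divisors. By multilinearity and Theorem \ref{2.4}, we may assume that the $H_i$ are base point free. Let $(X,\Delta)$ be klt with $A=-(K_X+\Delta)$ ample, and use the notation of the proof of Theorem \ref{2.4}. Now $P-A$ is effective and $h$-nef. So $\pr{P}{P}>0$, and we may take $p=P$.

Suppose that $\hat c_2(X).h=0$. Then equality holds in (\ref{e4}), hence throughout (\ref{e3}). This forces $\mu_1>0$ and $\mu_2=\cdots=\mu_n=0$. By (\ref{e2}), there is a saturated subsheaf $\GG\subset\TT_X$ of rank one with
\[ \pr{c_1(\GG)}{P}>0,\qquad\pr{c_1(\TT_X/\GG)-N^\GG}{P}=0. \]
A foliation whose minimal slope for a movable class is positive has algebraic leaves (\cite{cp}, Theorem 1.1). Applying this on $W$, we see that $\GG$ is the tangent sheaf of a rational fibration by curves.

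Take a rational function which is constant on the general leaves but not on a component of the general surface $\Sigma$. Let $G$ be the closure of a general level set. Then $\GG$ is tangent to $G$, and $\pr{G}{P}\geq\pr{G}{A}>0$. Choose a Cartier divisor $G'\geq G$. For small $\eta\in\Q_{>0}$, the pair $(X,\Delta+\eta G')$ is klt and $-(K_X+\Delta+\eta G')$ is ample. Lemma \ref{2.2} for this pair gives
\[ \pr{c_1(\TT_X/\GG)-N^\GG}{P}\geq\eta\pr{G}{P}>0, \]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{1.4}(3)]
By Proposition \ref{5.2}, $c_2(X)$ is positive on every non-zero nef class, so it lies in the interior of $\NEb(X)$.

For the second assertion, we may replace $X$ by a small $\Q$-factorialization, which is again of Fano type. Let $H$ be very ample. In the Chow group $A_1(X)_\Q$ we can write
\[ c_2(X)=Z+\varepsilon H^2+\tau, \]
where $Z$ is a non-negative rational combination of curves, $\varepsilon\in\Q_{>0}$ and $\tau\equiv 0$. Lift $\tau$ to a resolution $V$. Since $X$ is $\Q$-factorial, the kernel of $N_1(V)\rightarrow N_1(X)$ is spanned by contracted curves. So we can choose the lift to be numerically trivial, and then a multiple of it is homologically trivial.

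The threefold $V$ is rationally connected by \cite{zh}. By Theorem 1 of \cite{bs}, the homologically trivial 1-cycles on $V$ are algebraically trivial, and their group modulo rational equivalence is the image of the Jacobian of one curve under a correspondence. Each point of this Jacobian is a difference of two effective divisors of fixed degree. Hence there are positive integers $m$ and $c$ such that, for every $k>0$, the class $km\tau$ is rationally equivalent to a difference of two sums of curves, each of degree $\leq c$.

A curve of degree $\leq c$ on $X$ is a component of a complete intersection of two members of $|cH|$. So $km\tau+c^3H^2$ is rationally equivalent to a sum of curves for every $k$. It remains to take $k$ with $km\varepsilon\geq c^3$.
\end{proof}

\end{document}
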